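\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\SM{\mathbb{S}}
\def\Sym{\mathrm{Sym}}
\def\T{\mathrm{T}}
\def\dd{\mathrm{d}}
\def\LL{\mathrm{L}}
\def\vol{\mathrm{vol}}
\def\P{\mathcal{P}}
\def\Z{\mathcal{Z}}
\def\K{\mathcal{K}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{ede}[epr]{Definition}
\newtheorem{ere}[epr]{Remark}
\newtheorem{exe}[epr]{Example}

\title[Conformal Killing tensors on products]{Conformal Killing tensors of arbitrary degree on Riemannian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the conformal Killing tensors of all degrees on Riemannian products. If both factors are compact, they are generated by the Killing tensors of the factors, a fact previously known up to degree two. If one factor is complete of finite volume and the other is arbitrary, we give a necessary and sufficient condition for the same conclusion, verify it under several geometric assumptions, and determine the additional tensors which appear when it fails. We also show that on compact manifolds with reducible restricted holonomy, every trace-free conformal Killing tensor is the trace-free part of a Killing tensor.

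\medskip
\noindent 2020 {\it Mathematics Subject Classification}: Primary: 53C20, 53C29, 53D25

\smallskip
\noindent {\it Keywords}: Killing tensors, conformal Killing tensors, Riemannian products, geodesic flow.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric tensor on a Riemannian manifold defines a homogeneous polynomial on each tangent space. It is a Killing tensor if this function is constant along the geodesic flow, and a conformal Killing tensor if its derivative along the flow is divisible by the metric. In degree one these are the Killing and the conformal vector fields. The trace-free part of a Killing tensor is always conformal Killing, and it is natural to ask when all trace-free conformal Killing tensors arise in this way. Criteria for an individual tensor in terms of tractor calculus were recently given in \cite{ggl}.

On a Riemannian product $M_1\times M_2$ the obvious trace-free conformal Killing tensors are those of the form
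\begin{equation}\label{dec}
h=\sum_j\,(K_j\cdot K'_j)_0\ ,
\end{equation}
where $K_j$ and $K_j'$ are Killing tensors on $M_1$ and $M_2$, and the subscript $0$ denotes the trace-free part. We call them \emph{decomposable}. Heil, Moroianu and Semmelmann \cite[Theorem 5.1]{hms} proved that there are no others in degree $2$ if both factors are compact. For degree $1$, and for the analogous problem on differential forms, see \cite{ms}. Matveev and Nikolayevsky \cite{mn} later treated \emph{Killing} tensors of any degree. They proved that these are sums of products if one factor is compact, obtained the same result for lifts of Killing tensors from compact manifolds with reducible holonomy, and described the Killing tensors of arbitrary products. Their theorems do not cover conformal Killing tensors, and as far as we know the conformal problem was open in every degree $p\ge3$, even for compact factors.

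In this article we solve this problem in all degrees and under much weaker assumptions. Our main result, Theorem \ref{main}, concerns products of dimension at least $3$ where $M_1$ is complete of finite volume and $M_2$ is arbitrary. It states that \emph{all trace-free conformal Killing tensors are decomposable if and only if there is no constant $c>0$ for which both equations
\begin{equation}\label{res}
\dd^2A=-c\,\LL A\quad\text{on }M_1,\qquad \dd^2B=c\,\LL B\quad\text{on }M_2
\end{equation}
have non-zero solutions}. Here $A$ and $B$ are symmetric tensors of any degree, $\dd$ is the symmetrized covariant derivative and $\LL$ is multiplication by $2g$. If such solutions exist, the tensors $\dd A\cdot B-A\cdot\dd B$ are conformal Killing and account for all the missing ones, in a sense made precise in the theorem. This happens for instance on $\CM P^k\times\RM$, already in degree $2$. So, in contrast with the Killing case, one compact factor is not enough.

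We then show that \eqref{res} is very restrictive (Theorem \ref{criteria}). If $M_2$ is complete, it must be a line or have exponential volume growth. In particular, \emph{on a product of two complete manifolds of finite volume, every trace-free conformal Killing tensor of every degree is decomposable}. The same conclusion holds for arbitrary $M_2$ if, for example, the factor $M_1$ of finite volume is locally reducible or generic of dimension at least $2$. We also describe the conformal Killing tensors of products without any global assumption (Theorem \ref{general}), and prove that on a compact manifold with reducible restricted holonomy they all come from Killing tensors (Theorem \ref{holonomy}).

The proofs rest on one observation. If a tensor is evaluated on the complex null vectors $v_1+iv_2$, where $v_1,v_2$ are unit vectors of the two factors, the conformal Killing equation becomes the Cauchy--Riemann equation $(X_1+iX_2)f=0$, where $X_1,X_2$ generate the geodesic flows of the factors. The treatment of symmetric tensors as functions on the sphere bundle is classical, cf. \cite{gk}, \cite{ds}. From \cite{mn} we borrow the restriction to flat totally geodesic surfaces, the nilpotency argument of Lemma \ref{nil}, and the use of Jordan blocks in Theorem \ref{general}.

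\section{Preliminaries}

Manifolds are smooth, connected, without boundary and of positive dimension. Let $(N,g)$ be a Riemannian manifold. We use the notation of \cite{hms}: for a section $K$ of $\Sym^p\T N$ and a local orthonormal frame $\{e_j\}$,
$$\dd K=\sum e_j\cdot\nabla_{e_j}K,\qquad \LL K=\sum e_j\cdot e_j\cdot K\ .$$
We identify $K$ with the function $v\mapsto\frac1{p!}K(v,\ldots,v)$ on $\T N$. The symmetric product then becomes the product of functions, $\LL$ becomes multiplication by $|v|^2$, and $\dd$ becomes the derivative along the geodesic vector field $X$. Trace-free tensors correspond to harmonic polynomials. The tensor $K$ is \emph{Killing} if $\dd K=0$, and \emph{conformal Killing} if $\dd K$ lies in the image of $\LL$. Since $\dd$ commutes with $\LL$, the latter condition only depends on the trace-free part $K_0$. All these notions extend to complex tensors by linearity.

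We will use two known results.
\begin{enumerate}[(F1)]
\item If $\dim N\ge3$, the trace-free conformal Killing tensors of a given degree form a finite-dimensional space (\cite{bceg}, \cite{ds}).
\item If $N$ is compact, of dimension at least $2$ and of non-positive sectional curvature, every trace-free conformal Killing tensor is parallel (\cite{ds}, \cite[Proposition 6.6]{hms}).
\end{enumerate}

Let $SN$ be the unit sphere bundle and $\phi_t$ the geodesic flow. We denote by $\P_m(N)$ the space of complex functions on $SN$ which are sums of restrictions of symmetric tensors of degree at most $m$, and put $\P(N)=\bigcup_m\P_m(N)$. Each $u\in\P(N)$ is uniquely a sum $\sum u_k$ of restrictions of trace-free tensors of degree $k$. The last non-zero $u_k$ is the \emph{leading term} of $u$, and its index is the \emph{degree} of $u$. All this remains true if $\dim N=1$, where only $k=0,1$ occur.

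We say that $u$ has \emph{parity} $p$ if $u(-v)=(-1)^pu(v)$. A function in $\P_p(N)$ of parity $p$ is the restriction of a unique tensor of degree $p$, namely $\sum\LL^{(p-k)/2}u_k$. The operator $X$ maps $\P_m(N)$ to $\P_{m+1}(N)$ and reverses the parity.

\begin{ede}
A number $\mu\in\CM$ is a \emph{polynomial eigenvalue} of $N$ if $Xu=\mu u$ for some non-zero $u\in\P(N)$.
\end{ede}

\begin{elem}\label{dict}
Let $\mu^2=c\in\RM\setminus\{0\}$. Then $\mu$ is a polynomial eigenvalue of $N$ if and only if $\dd^2A=c\,\LL A$ for some non-zero real symmetric tensor $A$.
\end{elem}
\begin{proof}
If $Xu=\mu u$, the even and the odd part of $u$ are annihilated by $X^2-c$. We extend a non-zero one to a tensor and take its real or imaginary part. Conversely, let $a$ be the restriction of $A$ to $SN$. Then $u=Xa+\mu a$ satisfies $Xu=\mu u$, and $u\neq0$ because the two summands have opposite parities.
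\end{proof}

\begin{elem}\label{rec}
Let $N$ be complete of finite volume. If a non-zero $u\in\P(N)$ satisfies $(X-\mu)^ku=0$ for some $k\geq 1$, then $\mu\in i\RM$ and $Xu=\mu u$.
\end{elem}
\begin{proof}
For each $v\in SN$ we have $u(\phi_tv)=e^{\mu t}P_v(t)$ with a polynomial $P_v$. The flow preserves the finite Liouville measure, so by the Poincar\'e recurrence theorem almost every $v$ is recurrent in both time directions. For such $v$, the function $|e^{\mu t}P_v(t)|$ tends to infinity neither for $t\to+\infty$ nor for $t\to-\infty$. Hence either $P_v=0$, or $\mu\in i\RM$ and $P_v$ is constant. The claim follows by continuity.
\end{proof}

\section{Basics on the conformal Killing equation of a product}

From now on $(M,g)=(M_1\times M_2,g_1+g_2)$ is a Riemannian product of dimension $n$. We identify tensors on the factors with their pull-backs, and write $\dd=\dd_1+\dd_2$ and $\LL=\LL_1+\LL_2$. The manifold
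$$\Sigma:=SM_1\times SM_2\subset\T M$$
carries the commuting geodesic vector fields $X_1$ and $X_2$ of the factors. We set
$$D:=X_1+iX_2\ .$$
Let $\P_p(\Sigma)$ be the space of sums of restrictions to $\Sigma$ of complex symmetric tensors on $M$ of degree at most $p$, and $\P(\Sigma)=\bigcup_p\P_p(\Sigma)$. Each $f\in\P_p(\Sigma)$ is uniquely a sum $\sum_{a+b\le p}f_{a,b}$, where $f_{a,b}$ is the restriction of a polynomial which is harmonic and homogeneous in each of the variables $v_1,v_2$, of bidegree $(a,b)$. Parity on $\Sigma$ refers to $(v_1,v_2)\mapsto(-v_1,-v_2)$. For a symmetric tensor $K$ on $M$ we define the function
$$\rho(K)(v_1,v_2):=K(v_1+iv_2),\qquad(v_1,v_2)\in\Sigma\ .$$

\begin{elem}\label{rho}
The map $\rho$ sends the complex symmetric $p$-tensors onto the functions of parity $p$ in $\P_p(\Sigma)$. Its kernel consists of the tensors in the image of $\LL$, and
\begin{equation}\label{inter}
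\rho(\dd_1K)=X_1\rho(K),\qquad\rho(\dd_2K)=iX_2\rho(K)\ .
\end{equation}
Consequently, $\rho$ is an isomorphism from the space of complex trace-free conformal Killing $p$-tensors onto the space of functions $f\in\P_p(\Sigma)$ of parity $p$ with $Df=0$.
\end{elem}
\begin{proof}
If $K$ is bihomogeneous of bidegree $(a,b)$, then $\rho(K)=i^bK|_\Sigma$. This gives \eqref{inter}. Since $v_1+iv_2$ is a null vector, $\rho$ vanishes on the image of $\LL$. Modulo this image we may replace $\LL_2$ by $-\LL_1$. Decomposing into harmonic polynomials in each variable, we see that every $p$-tensor is congruent to a tensor
$$K=\sum\LL_1^{(p-a-b)/2}K_{a,b}\ ,$$
where $K_{a,b}$ has bidegree $(a,b)$ and is harmonic in each variable, and $p-a-b$ is even and non-negative. Then $\rho(K)=\sum i^bK_{a,b}|_\Sigma$. Every function of parity $p$ in $\P_p(\Sigma)$ has this form, and it vanishes only if all $K_{a,b}$ vanish. This determines the image and the kernel. Finally, $\dd K$ lies in the image of $\LL$ if and only if $0=\rho(\dd K)=D\rho(K)$.
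\end{proof}

Let $\Z_p(\Sigma)$ be the kernel of $D$ on $\P_p(\Sigma)$. As $D$ reverses the parity, Lemma \ref{rho} identifies $\Z_p(\Sigma)$ with the sum of the spaces of complex trace-free conformal Killing tensors of degrees $p$ and $p-1$. By (F1),
\begin{equation}\label{fin}
\dim\Z_p(\Sigma)<\infty\qquad\text{if }n\ge3\ .
\end{equation}

\begin{elem}\label{finite}
For every Riemannian manifold $N$, every $m\geq 0$ and every non-zero polynomial $Q$, the space $\{u\in\P_m(N):Q(X)u=0\}$ is finite-dimensional.
\end{elem}
\begin{proof}
If $\dim N=1$, the equation is a linear ordinary differential equation on each of the two components of $SN$. Let $\dim N\ge2$. The functions $X^ku$ span a finite-dimensional $X$-invariant subspace of $\P_{m+\deg Q-1}(N)$, on which the exponential of $X$ is defined. We write $S\RM=\{(t,\varepsilon):t\in\RM,\ \varepsilon=\pm1\}$, with geodesic vector field $\varepsilon\partial_t$, and consider the function
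$$f(v,t,\varepsilon):=\big(e^{i\varepsilon tX}u\big)(v)$$
on $SN\times S\RM$. It has degree at most $m+\deg Q$ and satisfies $X_2f=iX_1f$, i.e. $Df=0$. The map $u\mapsto f$ is linear and injective, so the claim follows from \eqref{fin} applied to $N\times\RM$.
\end{proof}

For a function $f$ on $\Sigma$, let $U_1(f)$ be the span of the functions $f(\,\cdot\,,v_2)$ on $SM_1$, and $U_2(f)$ the span of the functions $f(v_1,\,\cdot\,)$ on $SM_2$.

\begin{elem}\label{sep}
Let $f\in\P(\Sigma)$ satisfy $Q_1(X_1)f=Q_2(X_2)f=0$ for some non-zero polynomials $Q_1,Q_2$. Then $U_1(f)$ and $U_2(f)$ are finite-dimensional and $f\in U_1(f)\otimes U_2(f)$.
\end{elem}
\begin{proof}
The first statement follows from Lemma \ref{finite}. Choose a basis $\{u_\alpha\}$ of $U_1(f)$ and write $f=\sum u_\alpha\otimes w_\alpha$. The dual space of $U_1(f)$ is spanned by evaluations at points of $SM_1$, so each $w_\alpha$ belongs to $U_2(f)$.
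\end{proof}

\begin{epr}\label{inv}
Let $h$ be a trace-free conformal Killing $p$-tensor on $M$ with $X_1\rho(h)=0$. Then $h$ is decomposable, i.e. of the form \eqref{dec} with $\deg K_j+\deg K_j'=p$. If $h$ has bounded norm, then $K_j$ and $K_j'$ can be chosen of bounded norm.
\end{epr}
\begin{proof}
The function $f=\rho(h)$ satisfies $X_1f=X_2f=0$, so Lemma \ref{sep} applies. Since $f(-v_1,v_2)=(-1)^pf(v_1,-v_2)$, each space $U_j(f)$ is the sum of its even and odd parts. Choosing bases of these parts adapted to the filtration by the degree, we get bases $\{u_\alpha\}$ of $U_1(f)$ and $\{w_\beta\}$ of $U_2(f)$ which consist of even or odd functions and have linearly independent leading terms. Let $a_\alpha$ and $b_\beta$ be their degrees. Then $u_\alpha$ and $w_\beta$ are restrictions of complex Killing tensors $K_\alpha$ and $K_\beta'$ of degrees $a_\alpha$ and $b_\beta$. These are bounded if $f$ is bounded.

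Write $f=\sum c_{\alpha\beta}\,u_\alpha\otimes w_\beta$, and let $s$ be the maximum of $a_\alpha+b_\beta$ over the pairs with $c_{\alpha\beta}\ne0$. The component of $f$ of total degree $s$ is a non-trivial linear combination of tensor products of leading terms, so it is non-zero. Hence $s\le p$. By parity, $c_{\alpha\beta}=0$ unless $p-a_\alpha-b_\beta$ is even. Therefore
$$K:=\sum c_{\alpha\beta}\,i^{-b_\beta}\,\big(\LL_1^{(p-a_\alpha-b_\beta)/2}K_\alpha\big)\cdot K'_\beta$$
is a well-defined $p$-tensor with $\rho(K)=f$. Lemma \ref{rho} gives $h=K_0$. If $h$ is real, we take real parts to obtain \eqref{dec} with real Killing tensors.
\end{proof}

\begin{elem}\label{nil}
If $K$ is a Killing $p$-tensor on $M$, then $X_1^{p+1}\rho(K)=0$.
\end{elem}
\begin{proof}
We have $\dd_1^{p+1}K=(-\dd_2)^{p+1}K$. Every bihomogeneous component of this tensor thus has degree at least $p+1$ in each variable, while the total degree is $2p+1$. So the tensor vanishes, and we conclude by \eqref{inter}.
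\end{proof}

Together with Lemma \ref{rho}, the next result describes the conformal Killing tensors of an arbitrary product. For $\mu=0$, formula \eqref{chain} is the one found for Killing tensors in \cite[Theorem 1.3]{mn}.

\begin{ath}\label{general}
Let $M_1,M_2$ be any Riemannian manifolds with $n\ge3$. Every $f\in\P(\Sigma)$ with $Df=0$ lies in $V_1\otimes V_2$ for some finite-dimensional $X_j$-invariant subspaces $V_j\subset\P(M_j)$. The kernel of $D$ on $\P(\Sigma)$ is spanned by the functions
\begin{equation}\label{chain}
\sum_{j=0}^k(-1)^j\,(X_1-\mu)^ju\otimes(iX_2+\mu)^{k-j}w\ ,
\end{equation}
where $k\ge0$, $\mu\in\CM$, and $u\in\P(M_1)$, $w\in\P(M_2)$ satisfy
$$(X_1-\mu)^{k+1}u=0,\qquad(iX_2+\mu)^{k+1}w=0\ .$$
\end{ath}
\begin{proof}
Let $f\in\Z_p(\Sigma)$. Since $X_1$ and $X_2$ commute, for every $k\geq 0$ we have
$$X_1^kf=(-iX_2)^kf\ ,$$
and this function is annihilated by $D$. The left-hand side has degree at most $p$ in $v_2$, and the right-hand side has degree at most $p$ in $v_1$. Thus $X_1^kf\in\Z_{2p}(\Sigma)$ for all $k$. By \eqref{fin} there is a non-zero polynomial $Q$ with $Q(X_1)f=0$, and then also $Q(-iX_2)f=0$. By Lemma \ref{sep}, the first statement holds with $V_j=\sum_kX_j^kU_j(f)$.

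We now split $V_1$ and $V_2$ into Jordan blocks for $X_1$ and $iX_2$. The operator $D$ preserves the tensor product of any two blocks, and is invertible on it unless the two eigenvalues are opposite, say $\mu$ and $-\mu$. In that case we identify the blocks with the polynomials in $s$ of degree less than $l_1$ and the polynomials in $t$ of degree less than $l_2$, in such a way that $X_1-\mu=\partial_s$ and $iX_2+\mu=\partial_t$. The kernel of $D=\partial_s+\partial_t$ is spanned by the polynomials $(s-t)^k/k!$ with $k<\min(l_1,l_2)$. These are the functions \eqref{chain} for $u=s^k/k!$ and $w=t^k/k!$. Conversely, applying $D=(X_1-\mu)+(iX_2+\mu)$ to \eqref{chain} gives a telescoping sum which vanishes.
\end{proof}

\section{Examples of conformal Killing tensors not induced by Killing tensors}

\begin{ede}
A number $c>0$ is \emph{resonant} for the pair $(M_1,M_2)$ if there are non-zero symmetric tensors $A$ on $M_1$ and $B$ on $M_2$ satisfying \eqref{res}. We then put
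$$W(A,B):=\dd A\cdot B-A\cdot\dd B\ .$$
\end{ede}

By Lemma \ref{dict}, $c$ is resonant if and only if $\pm i\sqrt c$ are polynomial eigenvalues of $M_1$ and $\pm\sqrt c$ are polynomial eigenvalues of $M_2$.

\begin{epr}\label{wr}
If $A$ and $B$ are non-zero solutions of \eqref{res}, then $W(A,B)_0$ is a conformal Killing tensor which is not the trace-free part of any Killing tensor on $M$.
\end{epr}
\begin{proof}
We have
$$\dd\,W(A,B)=\dd^2A\cdot B-A\cdot\dd^2B=-c\,(\LL_1+\LL_2)(A\cdot B)=-c\,\LL(A\cdot B)\ ,$$
so $W(A,B)$ is conformal Killing. If $a$ and $b$ are the restrictions of $A$ and $B$ to the sphere bundles, then
\begin{equation}\label{rhoW}
f:=\rho(W(A,B))=i^{\deg B}\,(X_1-iX_2)(a\otimes b)\ .
\end{equation}
Here $X_1a\ne0$ because $X_1^2a=-ca$, and $a$ and $X_1a$ have opposite parities. Hence $f\neq0$. Since $X_1^2f=-cf$, no power of $X_1$ annihilates $f$, and the last claim follows from Lemma \ref{nil}.
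\end{proof}

\begin{exe}\label{ex1}
On the unit sphere, the restrictions of linear functions solve $\dd^2A=-\LL A$, which is the equation of Obata \cite{obata}. On $\CM P^k$ with curvature between $1$ and $4$, the geodesics are $t\mapsto[\cos t\,x+\sin t\,v]$ with $x,v$ orthonormal. Fix $e\in\CM^{k+1}\setminus\{0\}$ and let $a([x])=|\langle x,e\rangle|^2$ for $|x|=1$. Along every geodesic, $a$ is a linear combination of $1$, $\cos2t$ and $\sin2t$. Thus $A=\dd a$ solves $\dd^2A=-4\,\LL A$. This is the symmetrized form of the third order equation studied in \cite{gallot}. The same construction works on quaternionic projective spaces.
\end{exe}

\begin{exe}\label{ex2}
The equation $\dd^2B=c\,\LL B$ is solved by $B=e^{\sqrt c\,t}$ on $\RM$, and by $B=\cosh(\sqrt c\,r)$ on the real hyperbolic space of curvature $-c$, where $r$ is the distance to a point. Any of these may be combined with Example \ref{ex1}. For instance,
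$$e^{2t}\,\big(\dd^2a-2\,\dd a\cdot\partial_t\big)_0$$
is a conformal Killing $2$-tensor on $\CM P^k\times\RM$ which is not the trace-free part of a Killing tensor.
\end{exe}

\section{Conformal Killing tensors on Riemannian products}

Our main result says that if one factor has finite volume, the construction of the previous section is the only source of indecomposable tensors.

\begin{ath}\label{main}
Let $M_1$ be a complete Riemannian manifold of finite volume and $M_2$ any Riemannian manifold, such that $M=M_1\times M_2$ has dimension $n\ge3$.
\begin{enumerate}[(i)]
\item If no number is resonant, then every trace-free conformal Killing tensor on $M$, of any degree $p$, has the form
$$h=\sum_j\,(K_j\cdot K'_j)_0$$
with Killing tensors $K_j$ on $M_1$ and $K'_j$ on $M_2$ whose degrees add up to $p$. Conversely, every such tensor is conformal Killing.
\item If some number is resonant, then $M$ carries a trace-free conformal Killing tensor which is not the trace-free part of a Killing tensor, and in particular is not decomposable.
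\item In either case, for every trace-free conformal Killing $p$-tensor $h$ there are an integer $r\ge0$, a decomposable tensor $h'$, and finitely many solutions $(A_j,B_j)$ of \eqref{res} with resonant constants $c_j$ and $\deg A_j+\deg B_j=p+2r-1$, such that
$$(\LL_1^rh)_0=h'+\sum_jW(A_j,B_j)_0\ .$$
\end{enumerate}
\end{ath}

Note that $\rho(\LL_1^rh)=\rho(h)$. The tensor $(\LL_1^rh)_0$ in (iii) is therefore conformal Killing and determines $h$.

\begin{proof}
Statement (ii) is Proposition \ref{wr}, and the converse in (i) holds because products of Killing tensors are Killing.

Let $h$ be a trace-free conformal Killing $p$-tensor and $f=\rho(h)$. By Theorem \ref{general} we have $f\in V_1\otimes V_2$, and by Lemma \ref{rec} the operator $X_1$ is diagonalizable on $V_1$ with imaginary eigenvalues. Hence $f$ is a finite sum
$$f=\sum_{\lambda\in\RM}f_\lambda,\qquad f_\lambda\in V_1\otimes V_2,\qquad X_1f_\lambda=i\lambda f_\lambda\ .$$
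Each $f_\lambda$ is obtained by applying a polynomial in $X_1$ to $f$. Thus $Df_\lambda=0$, which means that $X_2f_\lambda=-\lambda f_\lambda$. Suppose that $\lambda\ne0$ and $f_\lambda\ne0$. Freezing one variable, we see that $i\lambda$ is a polynomial eigenvalue of $M_1$ and $-\lambda$ is one of $M_2$. So $\lambda^2$ is resonant by Lemma \ref{dict}. If no number is resonant, we conclude that $X_1f=0$, and (i) follows from Proposition \ref{inv}.

To prove (iii), put $f^c:=f_{\sqrt c}+f_{-\sqrt c}$ for $c>0$. The functions $f_0$ and $f^c$ are obtained by applying polynomials in $X_1^2$ to $f$, so they have parity $p$. By Lemma \ref{rho} and Proposition \ref{inv}, for every sufficiently large $r$ the function $f_0$ is the image under $\rho$ of a complex decomposable tensor of degree $p+2r$.

If $f^c\ne0$, consider $F:=-\frac1{2c}X_1f^c$. It has parity $p-1$ and satisfies
$$DF=0,\qquad X_1^2F=-cF,\qquad X_2^2F=cF,\qquad(X_1-iX_2)F=2X_1F=f^c\ .$$
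By Lemma \ref{sep} we can write $F=\sum a_j\otimes b_j$ with $X_1^2a_j=-ca_j$ and $X_2^2b_j=cb_j$. Splitting into even and odd parts, we may assume that the parities of $a_j$ and $b_j$ are defined and add up to that of $F$. Then $a_j$ and $b_j$ are restrictions of complex solutions $A_j$ and $B_j$ of \eqref{res}. Multiplying $A_j$ by a power of $\LL_1$, we can arrange that $\deg A_j+\deg B_j=p+2r-1$, for any sufficiently large $r$. By \eqref{rhoW}, $f^c$ is a linear combination of the functions $\rho(W(A_j,B_j))$.

We choose one $r$ which works for $f_0$ and for all $f^c$. Since $\rho(\LL_1^rh)=f_0+\sum_cf^c$, Lemma \ref{rho} yields the formula in (iii) with complex tensors. The equations \eqref{res} are real and $W$ is bilinear, so it remains to take real parts.
\end{proof}

Let $\K^p(N)$ denote the space of Killing $p$-tensors on $N$. It is finite-dimensional by Lemma \ref{finite}. The first statement below extends \cite[Theorem 1.1]{mn}, for smooth metrics, from compact factors to factors of finite volume.

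\begin{ecor}\label{dim}
Under the assumptions of Theorem \ref{main},
$$\K^p(M)=\bigoplus_{a+b=p}\K^a(M_1)\otimes\K^b(M_2)\ .$$
If no number is resonant, the space of trace-free conformal Killing $p$-tensors on $M$ has dimension $\dim\K^p(M)-\dim\K^{p-2}(M)$.
\end{ecor}
\begin{proof}
Let $K\in\K^p(M)$. Lemmas \ref{nil} and \ref{rec} give $X_1\rho(K)=0$, so by Proposition \ref{inv} we have $K=\sum K_j\cdot K_j'+\LL k$ for some tensor $k$ of degree $p-2$. Since $\LL$ is injective and commutes with $\dd$, the tensor $k$ is Killing. As $\LL=\LL_1+\LL_2$, the first statement follows by induction on $p$. For the second one, the map $K\mapsto K_0$ has kernel $\LL\,\K^{p-2}(M)$, and it is onto by Theorem \ref{main}(i).
\end{proof}

\begin{ere}
The finite volume assumption cannot be replaced by polynomial volume growth. On $\RM^2\times\RM^2$ no number is resonant (Proposition \ref{growth} below), but the radial vector field is conformal and not Killing.
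\end{ere}

\section{Non-existence results}

In this section we give geometric conditions which exclude resonant numbers. A complete manifold has \emph{subexponential volume growth} if
$$\liminf_{r\to\infty}\tfrac1r\log\vol B(x_0,r)=0\ .$$
This includes complete manifolds of finite volume, and those of non-negative Ricci curvature.

\begin{ath}\label{criteria}
Let $M_1$ be complete of finite volume and $n\ge3$. Every trace-free conformal Killing tensor on $M_1\times M_2$, of any degree, is decomposable in each of the following cases:
\begin{enumerate}[(a)]
\item $M_2$ is complete, has subexponential volume growth, and is not isometric to $\RM$;
\item one of the factors has dimension at least $2$, and its only Killing tensors are the constant multiples of powers of the metric;
\item one of the factors contains an open set which is a Riemannian product, or is locally symmetric of rank at least $2$;
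\item one of the factors is compact, of dimension at least $2$, and conformal to a manifold of non-positive sectional curvature.
\end{enumerate}
\end{ath}

The condition on Killing tensors in (b) holds for generic metrics by \cite{km}. Example \ref{ex2} shows that in (a) neither the line nor manifolds of exponential growth can be allowed. For the proof we need a standard inequality of Remez type.

\begin{elem}\label{remez}
For $k,m\ge1$ there is a constant $C$ such that, for every $\varepsilon>0$ and every non-zero function $P$ on $\SM^k$ given by a complex polynomial of degree at most $m$,
$$\vol\{v\in\SM^k:|P(v)|\le\varepsilon\max|P|\}\le C\,\varepsilon^{1/(2m)}\ .$$
\end{elem}
\begin{proof}
We may assume that $\eta:=\varepsilon^{1/(2m)}\le\frac12$. Let $|P|$ attain its maximum at $v_0$. On a great circle through $v_0$, parametrized by $z=e^{i\theta}$, we have $P=\kappa z^{-m}\prod_{j=1}^l(z-z_j)$ with $l\le2m$. Hence $\max|P|\le|\kappa|\prod(1+|z_j|)$. If $|P|\le\varepsilon\max|P|$ at $z$, it follows that $|z-z_j|\le\eta\,(1+|z_j|)$ for some $j$. This forces $|z_j|\le3$, so $|z-z_j|\le4\eta$. The sublevel set therefore meets the circle in a subset of at most $2m$ arcs of length $O(\eta)$. We conclude by integrating in polar coordinates around $v_0$.
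\end{proof}

\begin{epr}\label{growth}
Let $N$ be complete of dimension at least $2$. Assume that $Xw=\lambda w$ for some $\lambda>0$ and some non-zero $w\in\P_m(N)$, $m\geq 1$. Then for every $x_0\in N$ there is a constant $C_0>0$ such that, for all large $r$,
$$\vol B(x_0,r)\ge C_0\,e^{\lambda r/m}\ .$$
\end{epr}
\begin{proof}
Choose a compact set $\Omega\subset SN$ of positive Liouville measure on which $w$ does not vanish. There are constants $C_1,C_2>0$ with $|w(v)|\ge C_1$ and $|w(-v)|\le C_2$ for $v\in\Omega$, and $\Omega$ lies over some ball $B(x_0,R)$. Since $-\phi_tv=\phi_{-t}(-v)$, we have
$$|w(\phi_tv)|\ge C_1e^{\lambda t},\qquad|w(-\phi_tv)|\le C_2e^{-\lambda t}\qquad\forall\ v\in\Omega,\ t\geq 0\ .$$
Suppose that the fibre $S_xN$ meets $\phi_t\Omega$. Then the maximum of $|w|$ on $S_xN$ is at least $C_1e^{\lambda t}$, whereas $|w|\le C_2e^{-\lambda t}$ on the antipodal image of $S_xN\cap\phi_t\Omega$. By Lemma \ref{remez}, the set $S_xN\cap\phi_t\Omega$ has measure at most $C_3e^{-\lambda t/m}$, with $C_3$ independent of $x$ and $t$. Moreover $x\in B(x_0,R+t)$. The invariance of the Liouville measure and Fubini's theorem now give
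$$0<\vol(\Omega)=\vol(\phi_t\Omega)\le C_3\,e^{-\lambda t/m}\,\vol B(x_0,R+t)\ .\qedhere$$
\end{proof}

The exponent is optimal on the hyperbolic plane, where Example \ref{ex2} gives an eigenfunction with $\lambda=m=1$.

\begin{epr}\label{obstr}
Let $(N,g)$ have dimension at least $2$ and a polynomial eigenvalue $\mu\ne0$. Then:
\begin{enumerate}[(i)]
\item $N$ carries a Killing tensor which is not a constant multiple of a power of $g$;
\item the set of unit vectors tangent to flat totally geodesic surfaces (not necessarily complete) has empty interior in $SN$;
\item if $N$ is compact, $g$ is not conformal to a metric of non-positive sectional curvature.
\end{enumerate}
\end{epr}
\begin{proof}
Let $u\ne0$ be an eigenfunction for $\mu$, and let $m$ be its degree.

(i) The function $u'(v):=u(-v)$ has eigenvalue $-\mu$, so $uu'$ is the restriction of a complex Killing tensor. If (i) fails, $uu'$ is a constant $\kappa$. On each great circle in a fibre of $SN$, both $u$ and $u'$ are Laurent polynomials in $e^{i\theta}$. If $\kappa=0$, then $u$ vanishes on every such circle, which is impossible. If $\kappa\ne0$, then $u$ is a monomial on every such circle, so $u'/u$ only takes the values $\pm1$. Since $SN$ is connected, $u'=\pm u$. This contradicts $\mu\neq-\mu$.

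(ii) Let $F$ be a flat totally geodesic surface with Euclidean complex coordinate $z$. On $SF$ we have $X=e^{i\theta}\partial+e^{-i\theta}\bar\partial$ and $u=\sum_{|k|\le m}y_k(z)\,e^{ik\theta}$. The eigenvalue equation reads
$$\partial y_{k-1}+\bar\partial y_{k+1}=\mu y_k\qquad\forall\ k\in\mathbb{Z}\ .$$
By induction on $j$ we get $\partial^{j+1}y_{m-j}=0$ and $\bar\partial^{j+1}y_{j-m}=0$. Thus $\partial^{2m+1}u=\bar\partial^{2m+1}u=0$, and by the binomial formula $\mu^{4m+1}u=X^{4m+1}u=0$ on $SF$.

If (ii) fails, the interior $O$ of the zero set of $u$ is therefore non-empty. It is invariant under the local geodesic flow. It is also a union of fibres of $SN$, because a polynomial which vanishes on an open subset of a sphere of positive dimension vanishes on the whole sphere. Any two points of $N$ are joined by a broken geodesic, so $O=SN$. This is a contradiction.

(iii) Write $u=\sum_{k\le m}u_k$ with trace-free tensors $u_k$, and put $u_{-1}=0$. The components of degrees $m+1$ and $m$ of $Xu=\mu u$ are
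$$(\dd u_m)_0=0,\qquad(\dd u_{m-1})_0=\mu\,u_m\ .$$
Suppose that $g=e^{2\varphi}\tilde g$, where $\tilde g$ has non-positive curvature. For contravariant tensors the trace-free part is the same for both metrics, and $(\dd K)_0=e^{-2\varphi}(\tilde\dd K)_0$ by the proof of \cite[Lemma 3.2]{hms}. By (F2), $u_m$ is parallel for $\tilde g$, and in particular divergence-free. Taking Hermitian products with respect to $\tilde g$ and integrating by parts, we obtain
$$\mu\int_Ne^{2\varphi}|u_m|^2\,\vol_{\tilde g}=\int_N\langle\tilde\dd u_{m-1},u_m\rangle\,\vol_{\tilde g}=0\ .$$
This contradicts $u_m\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}]
By Theorem \ref{main} and Lemma \ref{dict}, it suffices to show that $M_2$ has no positive polynomial eigenvalue, or that one of the factors has no non-zero one. In case (a) this follows from Proposition \ref{growth} if $\dim M_2\ge2$, and from Lemma \ref{rec} if $M_2$ is a circle. Cases (b), (c) and (d) follow from the three parts of Proposition \ref{obstr}. For (c), note that every vector of a Riemannian product is tangent to a product of two geodesic segments, and that every vector of a locally symmetric space of rank at least $2$ is tangent to a flat.
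\end{proof}

\begin{ere}
In all the examples we know of compact manifolds with a non-zero polynomial eigenvalue, every geodesic is closed. We do not know whether this is necessary.
\end{ere}

\section{Conformal Killing tensors on manifolds with reducible holonomy}

Finally we consider compact manifolds which are only locally products. Their universal covers need not have a factor of finite volume, but the lifted tensors are bounded, and this is enough.

\begin{epr}\label{bounded}
Let $M_1$ and $M_2$ be complete, of any dimensions. Every trace-free conformal Killing tensor $h$ of bounded norm on $M_1\times M_2$ has the form \eqref{dec} with Killing tensors $K_j$, $K_j'$ of bounded norm.
\end{epr}
\begin{proof}
Let $f=\rho(h)$, and let $\phi^1,\phi^2$ be the geodesic flows of the factors. For every $(v_1,v_2)\in\Sigma$, the equation $Df=0$ says that
$$s+it\mapsto f(\phi^1_sv_1,\phi^2_tv_2)$$
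is holomorphic on $\CM$. This function is bounded, hence constant by Liouville's theorem. So $X_1f=0$, and Proposition \ref{inv} applies.
\end{proof}

\begin{ere}
For compact factors this is a second proof of decomposability, which also covers $n=2$. In degree $2$, formula \eqref{dec} reads $h=(K_1+K_2)_0+\sum\xi_j\cdot\zeta_j$, with Killing $2$-tensors $K_1,K_2$ and Killing vector fields $\xi_j,\zeta_j$ on the two factors. This is \cite[Theorem 5.1]{hms}. By conformal invariance we also obtain all conformal Killing tensors of compact warped products, since $g_1+\psi^2g_2$, for a positive function $\psi$ on $M_1$, is conformal to the product $\psi^{-2}g_1+g_2$.
\end{ere}

\begin{ath}\label{holonomy}
Let $N$ be a compact Riemannian manifold whose restricted holonomy representation is reducible. Then every trace-free conformal Killing tensor $h$ on $N$, of any degree, is the trace-free part of a Killing tensor on $N$. Its lift to the universal cover $\tilde N$ is decomposable with respect to every splitting of $\tilde N$ as a Riemannian product.
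\end{ath}
\begin{proof}
By the de Rham theorem, $\tilde N$ is a product of two complete manifolds. The lift $\tilde h$ of $h$ is bounded, so Proposition \ref{bounded} gives the last statement. It also shows that $\tilde h=K_0$ for some bounded Killing tensor $K$ on $\tilde N$.

Let $E$ be the finite-dimensional space of bounded Killing tensors on $\tilde N$ of the same degree as $h$. The group $\pi_1(N)$ acts linearly on $E$ and preserves the supremum norm, so the closure $G$ of its image in $\mathrm{GL}(E)$ is compact. The affine subspace $\{K\in E:K_0=\tilde h\}$ is non-empty, closed and $\pi_1(N)$-invariant, hence $G$-invariant. Averaging one of its elements over $G$, we obtain a $\pi_1(N)$-invariant Killing tensor with trace-free part $\tilde h$. This tensor descends to $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bceg} T. Branson, A. \v Cap, M. Eastwood, A. R. Gover, {\it Prolongations of geometric overdetermined systems}, Internat. J. Math. {\bf 17} (2006), 641--664.

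\bibitem{ds} N. S. Dairbekov, V. A. Sharafutdinov, {\it On conformal Killing symmetric tensor fields on Riemannian manifolds}, Siberian Adv. Math. {\bf 21} (2011), 1--41.

\bibitem{gallot} S. Gallot, {\it \'Equations diff\'erentielles caract\'eristiques de la sph\`ere}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 12} (1979), 235--267.

\bibitem{ggl} S. C. W. Goodwin, A. R. Gover, T. Leistner, {\it Killing scales for conformal Killing tensors of rank two and higher}, arXiv:2611.29124.

\bibitem{gk} V. Guillemin, D. Kazhdan, {\it Some inverse spectral results for negatively curved $n$-manifolds}, Proc. Sympos. Pure Math. {\bf 36} (1980), 153--180.

\bibitem{hms} K. Heil, A. Moroianu, U. Semmelmann, {\it Killing and conformal Killing tensors}, J. Geom. Phys. {\bf 106} (2016), 383--400; arXiv:1512.03734.

\bibitem{km} B. Kruglikov, V. S. Matveev, {\it The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta}, Nonlinearity {\bf 29} (2016), 1755--1768; arXiv:1510.01493.

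\bibitem{mn} V. S. Matveev, Y. Nikolayevsky, {\it Killing tensors on reducible spaces}, Manuscripta Math.; arXiv:2401.07620.

\bibitem{ms} A. Moroianu, U. Semmelmann, {\it Twistor forms on Riemannian products}, J. Geom. Phys. {\bf 58} (2008), 1343--1345; arXiv:math/0407063.

\bibitem{obata} M. Obata, {\it Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan {\bf 14} (1962), 333--340.

\end{thebibliography}

\end{document}
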